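\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{rem}[tm]{Remark}
\newtheorem{nots}[tm]{Notations}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\G{\mathbf G}
\def\K{\mathcal K}
\def\Hol{\mathcal O}
\def\Nn{\mathcal N}
\def\m{\mathfrak m}
\def\e{\varepsilon}
\def\id{{\rm id}}
\def\Pol{\operatorname{Pol}}
\def\le{\leqslant}
\def\ge{\geqslant}
\let\phi\varphi

\begin{document}
\title{How far Pontryagin duality extends to Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Pontryagin duality cannot be extended to all locally compact groups by means of locally convex Hopf algebras in the strict algebraic sense, whatever the tensor product and the duality functor. On the other hand, we construct a duality of strict Hopf algebras, defined without the Haar measure, which covers all SIN-groups, all linear Lie groups, and all compact and discrete quantum groups. It covers a locally compact group as soon as this group embeds into a projective limit of Banach algebras.
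\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the extension of Pontryagin duality to non-Abelian locally compact groups. The classical solution is the theory of Kac algebras and locally compact quantum groups \cite{enock,KV}. It has two drawbacks. The dual object is built from a Haar weight. Moreover, the objects are not Hopf algebras in the algebraic sense, because the multiplication is not defined on the tensor product which receives the comultiplication.

Akbarov \cite{akb-hol} and Kuznetsova \cite{kuz} proposed to look for a theory free of both drawbacks. Its objects should be \emph{strict} Hopf algebras, that is, Hopf algebras in a tensor category of locally convex spaces. It should contain function algebras of all locally compact groups, and reduce to Pontryagin duality for Abelian groups.

Such theories are known for particular classes. Kuznetsova \cite{kuz} treated Moore groups (see \cite{akb-moore} for corrections). In the holomorphic setting there are dualities for compactly generated Stein groups with algebraic identity component \cite{akb-hol}, linear complex Lie groups with finitely many components \cite{aristov}, countable discrete groups \cite{akb-discr} and second countable profinite groups \cite{aristov-prof}. The functor of \cite{kuz2} applies to all locally compact groups, but its objects are not strict. Passing to the conjugate space, as in \cite{wang}, preserves strictness, but it gives a convolution algebra instead of the function algebra of the dual group.

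Our first result, theorem \ref{obstruction}, is that \emph{the general problem has no solution}. No choice of a tensor product, of function algebras and of a duality functor can include the Heisenberg group $L\times\widehat L\times\{\pm1\}$, where $L=\bigoplus_{\mathbb N}\Z/2$. Under a mild completeness assumption the same is true for a three-dimensional connected Lie group.

Our second result is a duality which goes far beyond Moore groups. Its objects are projective limits of Banach algebras which are Hopf *-algebras for the projective tensor product. The dual $\widehat A$ of $A$ is defined by a universal property: its homomorphisms are the corepresentations of $A$. We call a locally compact group \emph{Banach-linear} if its norm continuous representations in Banach algebras separate points and one of them has compact kernel. This class contains all SIN-groups, and therefore all Abelian, compact, discrete and Moore groups. It also contains every Lie group with a faithful finite-dimensional representation.

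In theorem \ref{main} we attach to \emph{every Banach-linear group $G$ a function algebra $A(G)$ and a group algebra $B(G)$ which are dual to each other, so that $B(G)\simeq A(\widehat G)$ if $G$ is Abelian}. As in \cite{kuz}, the construction is summarized by a square:
$$
\xymatrix @R=1.6pc @C=4pc{
A(G)\ar@{|->}[r]^{\star} & A(G)^\star\ar[d]\\
\K(G)\ar[u] & B(G)\ar@{|->}[l]_{\star}
}
$$
Here $\star$ denotes the conjugate space, and the vertical maps have dense range. The Banach-linear groups turn out to be exactly the locally compact subgroups of projective limits of Banach algebras, so no duality with such objects can do more. The functor $G\mapsto A(G)$ is faithful. It is also full on a subclass which contains all SIN-groups and groups such as $SL_n(\R)$; see remark \ref{marking} for the others.

The main difficulty is to compute the dual of $B(G)$. A Lie group may have infinitely many components and very few finite-dimensional representations, so that the structure theory used in \cite{akb-hol,aristov} is not available. In sections \ref{section-K} and \ref{section-corep} we replace it by $L^2$-estimates for $\bar\partial$. The use of such estimates in algebras of holomorphic functions with growth conditions goes back to H\"ormander \cite{horm} and Skoda \cite{skoda1}. The idea to work with holomorphic functions and Banach representations is Akbarov's \cite{akb-hol}. Our definition of the dual imitates the universal bicharacters of \cite{kus,MRW}.

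\section{Dual Hopf algebras}\label{section-dual}

Algebras are complex and unital, homomorphisms are unital, and homomorphisms of topological algebras are continuous. An \emph{AM-algebra} (Arens--Michael algebra) is a projective limit of Banach algebras. The sign $\otimes$ denotes the completed projective tensor product. It commutes with direct products and reduced projective limits, and it preserves the class of AM-algebras.

\begin{definition}
A \emph{Hopf *-algebra} is an AM-algebra $A$ with a continuous involution, *-homomorphisms $\Delta:A\to A\otimes A$ and $\e:A\to\C$, and a continuous linear map $S:A\to A$, which satisfy the axioms of a Hopf algebra. In particular $\m(S\otimes\id)\Delta=\m(\id\otimes S)\Delta=\e(\cdot)1$, where $\m:A\otimes A\to A$ is the multiplication. Morphisms are *-homomorphisms which respect $\Delta$ and $\e$, and hence $S$.

A \emph{corepresentation} of $A$ in an AM-algebra $R$ is an invertible element $U\in A\otimes R$ such that $(\Delta\otimes\id)U=U_{13}U_{23}$.
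\end{definition}

For a corepresentation, $(\e\otimes\id)U$ is an invertible idempotent, so it equals $1$. The antipode axiom then gives $U^{-1}=(S\otimes\id)U$.

\begin{definition}\label{def-dual}
Hopf *-algebras $A$ and $B$ are \emph{dual} if there is a unitary $W\in A\otimes B$ with
$$(\Delta\otimes\id)W=W_{13}W_{23},\qquad (\id\otimes\Delta)W=W_{12}W_{13},$$
such that for every AM-algebra $R$:
\begin{itemize}
\item[(D1)] each corepresentation of $A$ in $R$ equals $(\id\otimes\theta)W$ for a unique homomorphism $\theta:B\to R$;
\item[(D2)] each corepresentation of $B$ in $R$ equals the flip $W_\chi$ of $(\chi\otimes\id)W$ for a unique homomorphism $\chi:A\to R$.
\end{itemize}
In this case we write $B=\widehat A$ and call $A$ \emph{reflexive}.
\end{definition}

Both conditions pass to projective limits, so it suffices to check them for Banach algebras $R$.

\begin{tm}\label{functor}
The dual of a reflexive algebra is reflexive and is unique up to a canonical isomorphism. On the category $\mathfrak{Ref}$ of reflexive Hopf *-algebras, $A\mapsto\widehat A$ is a contravariant functor whose square is isomorphic to the identity.
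\end{tm}
\begin{proof}
The definition is symmetric under the flip of $W$. Let $(A,B,W)$ and $(A',B',W')$ be as in the definition, and let $\phi:A\to A'$ be a morphism. By (D1) there is a unique homomorphism $\widehat\phi:B'\to B$ with
$$(\id\otimes\widehat\phi)W'=V:=(\phi\otimes\id)W.$$
Applied to the second leg of $W'$, both $\Delta\widehat\phi$ and $(\widehat\phi\otimes\widehat\phi)\Delta$ give $V_{12}V_{13}$, both $\e\widehat\phi$ and $\e$ give $1$, and the homomorphism $b\mapsto\widehat\phi(b^*)^*$ gives $(V^{-1})^*=V$. By uniqueness, $\widehat\phi$ is a morphism. Uniqueness also shows that $\phi\mapsto\widehat\phi$ preserves identities, reverses composition and is involutive. Taking $\phi=\id$, we get the uniqueness of the dual.
\end{proof}

In finite dimensions $\widehat A$ is the usual dual Hopf *-algebra. Here is a larger family of examples; see \cite{wor} for the notions involved.

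\begin{prop}
Let $\Pol$ be the Hopf *-algebra of a compact quantum group, with irreducible unitary corepresentations $u^\alpha$ of dimensions $d_\alpha$. The completion $A$ of\/ $\Pol$ with respect to all submultiplicative seminorms is dual to the algebra $B=\prod_\alpha M_{d_\alpha}(\C)$ of the dual discrete quantum group.
\end{prop}
\begin{proof}
The structure maps of $\Pol$ extend to $A$, and $B$ is the full linear dual of $\Pol$. Put $W=(u^\alpha)_\alpha\in A\otimes B$. Elements of $B\otimes R$ are linear maps $\Pol\to R$, and corepresentations are the homomorphisms among them. This gives (D2).

Let $U$ be a corepresentation of $A$ in a Banach algebra $R$. The Haar state $h$ is continuous on $A$, and $\bigoplus M_{d_\alpha}$ consists of the functionals $h(\,\cdot\,a)$, $a\in\Pol$. On this subalgebra $\theta(\mu)=(\mu\otimes\id)U$ is multiplicative. In the identity $1=(h\otimes\id)(UU^{-1})$, approximate $U^{-1}$ by a finite sum $\sum a_i\otimes r_i$ with $a_i\in\Pol$. We see that $\theta(z)R$ contains an invertible element for some finitely supported central projection $z$, so $\theta(z)=1$. Hence $\theta$ extends to $B$, uniquely by density. Finally $U=U(1\otimes\theta(z))=((\id\otimes z)\Delta\otimes\id)U$, and $(\id\otimes z)\Delta$ is the projection onto the coefficients of finitely many $u^\alpha$. Thus $U=(\id\otimes\theta)W$.
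\end{proof}

\begin{nots}
Let $B$ be an AM-algebra, $R$ a Banach algebra and $U\in B\otimes R$. The \emph{slice map} of $U$ is $\chi_U:B^\star\to R$, $F\mapsto(F\otimes\id)U$. Suppose that $\chi_U$ takes values in a closed subalgebra $R_0$. For $\omega\in R_0^\star$ we put $U_\omega=(\id\otimes\tilde\omega)U\in B$, where $\tilde\omega\in R^\star$ extends $\omega$. Since $F(U_\omega)=\omega(\chi_U(F))$, this element does not depend on the extension.
\end{nots}

We do not assume the approximation property, so $U$ need not come from $B\otimes R_0$. The following lemma is a substitute.

\begin{lm}\label{slices}
If $\chi_U$ and $\chi_V$ take values in $R_0$, then so does $\chi_{UV}$, and $(UV)_\omega=U_\omega V_\omega$ for every character $\omega$ of $R_0$.
\end{lm}
\begin{proof}
Fix $F\in B^\star$. Passing to a Banach algebra through which $F$ factors, we may assume that $B$ is Banach. The operator $T(c)=\chi_V(F(c\,\cdot))$ from $B$ to $R$ is nuclear and has values in $R_0$. Hence $T=\beta\alpha$, where $\alpha$ maps $B$ to a separable Hilbert space and $\beta$ maps this space to $R_0$. Choose an orthonormal basis $(e_j)$, and let $\alpha_j\in B^\star$ be the coordinates of $\alpha$. If $U=\sum b_k\otimes r_k$ is an absolutely convergent expansion, then by dominated convergence
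$$\chi_{UV}(F)=\sum_k r_kT(b_k)=\sum_j\chi_U(\alpha_j)\beta(e_j)\in R_0 .$$
The value of $\omega$ on this element is $\sum_j\alpha_j(U_\omega)\,\omega(\beta e_j)=\omega(T(U_\omega))=F(U_\omega V_\omega)$.
\end{proof}

\begin{nots}
A \emph{representation} of a locally compact group $G$ is a norm continuous homomorphism $\pi:G\to R^\times$, where $R$ is a Banach algebra. Let $B(G)$ be the completion of $\C[G]$ with respect to all seminorms $\|\pi(\cdot)\|$, and let $u_g\in B(G)$ be the image of $g\in G$. Homomorphisms from $B(G)$ to an AM-algebra $R$ correspond to continuous homomorphisms $G\to R^\times$. Therefore the formulas
$$\Delta u_g=u_g\otimes u_g,\qquad \e(u_g)=1,\qquad Su_g=u_g^*=u_{g^{-1}}$$
make $B(G)$ a Hopf *-algebra. We put $\K(G)=B(G)^\star$ and identify $F\in\K(G)$ with the function $g\mapsto F(u_g)$. The product dual to $\Delta$ is the pointwise one.

For a complex Lie group, always denoted by a boldface letter, we use only holomorphic representations. This defines $B(\G)$ (with no involution) and $\K(\G)\subset\Hol(\G)$.
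\end{nots}

\section{The space of coefficients}\label{section-K}

In this section and the next one, $\G$ is a complex Lie group with any number of components, $B=B(\G)$ and $\K=\K(\G)$. We assume that
\begin{equation}\label{immersion}
\text{some representation of $\G$ has injective differential.}
\end{equation}

\begin{nots}
Let $H$ be the identity component of $\G$, and $X_1,\dots,X_n$ a basis of its Lie algebra. Differentiating $x\mapsto u_x$, we regard the $X_i$ as elements of $B$. By \eqref{immersion} there are $g_1,\dots,g_n\in\K$ with $g_j(e)=0$ and $g_j(X_i)=\delta_{ij}$. Thus $g=(g_1,\dots,g_n)$ is a coordinate system near $e$. A connected complex Lie group on which global holomorphic functions give local coordinates is Stein \cite{MM,morimoto}, so $H$ is Stein. We fix a left-invariant holomorphic $n$-form $\Omega\ne0$ on $H$ and integrate with respect to $|\Omega|^2$.

The letters $p,q$ denote seminorms $\|\pi(\cdot)\|$ on $B$, where $\pi$ contains the trivial representation as a direct summand. The dual norms on $\K$, possibly infinite, are $\|\cdot\|_p$, $\|\cdot\|_q$. A \emph{weight} is a function $w(x)=p(u_x)$. It is continuous, submultiplicative and at least $1$, and $\log w$ is plurisubharmonic. Tensor products of representations show that a product of weights is a weight. Let $\mathcal H_w$ be the Hilbert space of holomorphic functions on $H$ with $\int|F|^2w^{-2}<\infty$, extended by zero to $\G$.
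\end{nots}

\begin{lm}\label{growth}
For every weight $w$, the set $\{F\in\Hol(\G):|F|\le w\}$ and the unit ball of $\mathcal H_w$ are equicontinuous subsets of $\K$.
\end{lm}
\begin{proof}
Right translations $\rho_x$ act on the Banach space of holomorphic functions with $\sup|F|/w<\infty$, and $\|\rho_x\|\le w(x)$. The map $x\mapsto\rho_x$ is locally bounded, and $x\mapsto(\rho_xF)(y)$ is holomorphic for all $F$ and $y$. The functionals $T\mapsto(TF)(y)/w(y)$, $|F|\le w$, are norming, so $\rho$ is holomorphic in operator norm. The first claim follows since $F(x)=(\rho_xF)(e)$.

Let $V$ be a compact neighbourhood of $e$ in $H$. By the mean value inequality and left invariance, $|F(x)|^2\le C\int_{xV}|F|^2\le C'w(x)^2\int|F|^2w^{-2}$ for $x\in H$. This gives the second claim.
\end{proof}

We need two classical results on a connected Stein manifold of dimension $n\ge1$.

\smallskip\noindent
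\emph{H\"ormander's theorem} (in the form given in \cite{demailly}). Let $\Phi$ be a plurisubharmonic function, and $v$ a smooth $\bar\partial$-closed $(n,1)$-form with compact support. If $\Phi$ is smooth and strictly plurisubharmonic near the support of $v$, then $v=\bar\partial\eta$ for an $(n,0)$-form $\eta$ with $\int|\eta|^2e^{-\Phi}<\infty$.

\smallskip\noindent
\emph{Skoda's theorem} \cite{skoda1,skoda2,demailly}. Let $\Phi$ be plurisubharmonic, let $f=(f_1,\dots,f_k)\not\equiv0$ be a tuple of holomorphic functions, and put $s=\min(n,k-1)$. If a holomorphic $n$-form $\eta$ satisfies $\int|\eta|^2|f|^{-2s-3}e^{-\Phi}<\infty$, then $\eta=\sum f_j\eta_j$, where the $\eta_j$ are holomorphic and $\int|\eta_j|^2|f|^{-2s-1}e^{-\Phi}<\infty$.

\begin{lm}\label{division}
There is a function $E$, lying in some $\mathcal H_w$, with the following properties.
\begin{enumerate}
\item $E(e)=1$, and $E$ vanishes at all other zeros of $g$.
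\item If $F\in\K$ and $F(e)=0$, then $EF\in\sum_jg_j\K$.
\item If $f_1,\dots,f_k\in\K$ satisfy $|f|\ge c/w_1$ on $H$ for a weight $w_1$ and some $c>0$, then $E\in\sum_jf_j\K$.
\end{enumerate}
\end{lm}
\begin{proof}
If $n=0$, take the indicator function of $e$. Let $n\ge1$. Choose a smooth function $\vartheta$, equal to $1$ near $e$, with compact support in a neighbourhood where $g$ is a coordinate system. H\"ormander's theorem with
$$\Phi=(2n+1)\log|g|+\log(1+|g|^2)$$
gives $\eta$ such that $E\Omega=\vartheta\Omega-\eta$ is holomorphic and $\int|\eta|^2e^{-\Phi}<\infty$. Near each zero of $g$ the form $\eta$ is holomorphic and $e^{-\Phi}$ is not integrable. So $\eta$ vanishes at these points, which gives (1). Since $|g|$ is bounded by a multiple of a weight, so is $e^\Phi$. Hence $E\in\mathcal H_w$ for some $w$.

(2) Let $|F|\le Cw_1$. Then
$$\int|EF|^2\,|g|^{-2n-1}(1+|g|^2)^{-1}w_1^{-2}<\infty .$$
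Away from $e$ this is the estimate for $\eta$. Near $e$ the integrand is $O(|g|^{1-2n})$, because $F(e)=0$. Skoda's theorem with $s=n-1$ gives $EF=\sum g_jF_j$ on $H$, where $\int|F_j|^2w_2^{-2}<\infty$ for some weight $w_2$. We extend the $F_j$ by zero and apply lemma \ref{growth}.

(3) Apply Skoda's theorem to $E\Omega$ with $\Phi=2\log w+(2s+3)\log w_1$, and then lemma \ref{growth} again.
\end{proof}

The maps $D_iF=F(\,\cdot\,X_i)$ are derivations of $\K$, and $\|D_iF\|_q\le q(X_i)\|F\|_q$. From now on, $f$ denotes the finite tuple formed by the functions
$$g_j,\qquad g_{ij}=D_ig_j-\delta_{ij},\qquad E-1 .$$
They all vanish at $e$. We fix $p$ such that $\|g_j\|_p$ and $\|E\|_p$ are finite. For a linear map $\chi$ from $\K$ to a Banach algebra we put $\|\chi\|_q=\sup\{\|\chi(F)\|:\|F\|_q\le1\}$. We regard $F\circ\exp$ as an entire function on $\C^n$.

\begin{lm}\label{local}
For every $t>0$ there is $\delta>0$ with the following property. Let $R$ be a commutative Banach algebra, and $\chi:\K\to R$ a homomorphism with $\|\chi\|_q<\infty$ for all $q$. If $\|\chi(f)\|\le\delta/\|\chi\|_p$, then there is $z\in R^n$ such that $\|z\|\le t$ and $\chi(F)=(F\circ\exp)(z)$ for all $F\in\K$.
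\end{lm}
\begin{proof}
For $z\in R^n$ put
$$\chi_z(F)=\sum_{k\ge0}\frac1{k!}\sum_{i_1,\dots,i_k}\chi(D_{i_1}\cdots D_{i_k}F)\,z_{i_1}\cdots z_{i_k}.$$
This series converges absolutely. By the Leibniz rule $\chi_z$ is a homomorphism, and $(\chi_z)_{-z}=\chi$.

Let $m=\|\chi\|_p\ge1$. We may assume that $t\le1$ is small, and we put $r=t/m$. Below, $C$ denotes constants which do not depend on $R$, $\chi$, $t$ or $\delta$. We have
$$\chi_z(g_j)=\chi(g_j)+z_j+\sum_i\chi(g_{ij})z_i+Q_j(z),$$
where $Q(0)=0$ and $Q$ has Lipschitz constant at most $Cmr=Ct$ on the ball $\|z\|\le r$. So on this ball the map $z\mapsto z-\chi_z(g)$ has Lipschitz constant at most $C(\delta+t)$, and its value at $0$ has norm at most $\delta r/t$. If $t$ and $\delta/t$ are small enough, it is a contraction of the ball into itself.

At the fixed point $z$ we have $\chi_z(g)=0$. Also $\|\chi_z(E)-1\|\le\delta+Ct<1$, so $\chi_z(E)$ is invertible. By lemma \ref{division}(2), $\chi_z(F)=F(e)1$ for all $F\in\K$. Therefore $\chi(F)=(\chi_z)_{-z}(F)=(F\circ\exp)(-z)$.
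\end{proof}

Let $\Gamma$ be the set of invertible $b\in B$ such that $F\mapsto F(b)$ is multiplicative on $\K$. Evaluating at the points $u_x$, we see that this holds if and only if $F\mapsto F(b\,\cdot)$ is an automorphism of the algebra $\K$. So $\Gamma$ is a group.

\begin{prop}\label{spectrum}
The map $x\mapsto u_x$ is a bijection of\/ $\G$ onto $\Gamma$. If $p(u_{x_\alpha})$ is bounded and $F(x_\alpha)\to F(x)$ for all $F\in\K$, then $x_\alpha\to x$. In particular, this bijection is a homeomorphism.
\end{prop}
\begin{proof}
If $u_x=1$, then $E(x)=1$ and $g(x)=0$, so $x=e$ by lemma \ref{division}(1). In the statement on convergence we may translate and assume that $x=e$. Then $f(x_\alpha)\to0$, and lemma \ref{local} with $R=\C$ shows that $x_\alpha\to e$.

Now let $b\in\Gamma$. The functional $E(\,\cdot\,b)$ is nonzero, since it takes the value $1$ at $b^{-1}$. So, after multiplying $b$ on the left by some $u_x$, we may assume that $E(b)\ne0$. Suppose that $b\notin u(H)$. Then $b^{-1}u_x\in\Gamma\setminus u(H)$ for every $x\in H$, and lemma \ref{local} gives
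$$|f(b^{-1}u_x)|\ge\frac{\delta}{p(b^{-1}u_x)}\ge\frac{c}{p(u_x)},\qquad x\in H .$$
By lemma \ref{division}(3), $E$ lies in the ideal generated by the tuple $f(b^{-1}\cdot)$. This tuple vanishes at $b$, so $E(b)=0$, a contradiction.
\end{proof}

\section{Corepresentations of the group algebra}\label{section-corep}

For a corepresentation $U$ of $B$, the slice map $\chi_U$ is a homomorphism on $\K$. We first show that it detects the trivial corepresentation.

\begin{lm}\label{trivial}
If $V$ is a corepresentation of $B$ in a Banach algebra $R$ and $\chi_V(F)=F(e)1$ for all $F\in\K$, then $V=1$.
\end{lm}
\begin{proof}
For $\Psi\in(B\otimes R)^\star$ put $\Psi_E=(E\otimes\Psi)(\Delta\otimes\id)$. Since $\chi_V(E)=1$, we have $\Psi_E(V)=\Psi(V)$, and likewise $\Psi_E(1)=\Psi(1)$. Further, $\Psi_E(u_x\otimes r)=E(x)\Psi(u_x\otimes r)$. Thus $\Psi_E(b\otimes r)=(\beta r)(b)$ for a bounded operator $\beta:R\to\mathcal H_w$ and a suitable weight $w$.

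Let $(e_j)$ be an orthonormal basis of $\mathcal H_w$, and $\beta_j\in R^\star$ the coordinates of $\beta$. By lemma \ref{growth} and dominated convergence, $\Psi_E(Y)=\sum_j\beta_j(\chi_Y(e_j))$ for every $Y\in B\otimes R$. As $\chi_V=\chi_1$, it follows that $\Psi(V)=\Psi(1)$.
\end{proof}

Each component of $\G$ has a nuclear Fr\'echet algebra of holomorphic functions, and $\Hol(\G)$ is the product of these algebras. Hence $\Hol(\G)\otimes R=\Hol(\G,R)$ for every AM-algebra $R$ \cite{groth}, and $\Hol(\G)$ is a Hopf algebra with $(\Delta F)(x,y)=F(xy)$. Define $W\in\Hol(\G)\otimes B$ by $W(x)=u_x$. It satisfies the two identities of definition \ref{def-dual}.

\begin{tm}\label{complex}
Under assumption \eqref{immersion}, $W$ has properties {\rm(D1)} and {\rm(D2)}, and $\K$ is dense in $\Hol(\G)$.
\end{tm}
\begin{proof}
A corepresentation of $\Hol(\G)$ in $R$ is the same as a holomorphic representation of $\G$, which gives (D1).

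Let $U$ be a corepresentation of $B$ in a Banach algebra $R$. Let $R_0$ be the closure of $\chi_U(\K)$, a commutative subalgebra. We shall find a homomorphism $\chi:\Hol(\G)\to R_0$ with $U=W_\chi$.

The homomorphisms $\Hol(\G)\to R_0$ form a group under convolution, and $\chi\mapsto W_\chi$ is multiplicative. The slice map of $W_\chi$ is $\chi|_\K$. Since $B$ is cocommutative, $U_{13}$ commutes with $U_{23}$, so $U$ commutes with $1\otimes R_0$. Consequently every product $UW_\chi$ is a corepresentation.

I. \emph{The spectrum.} The slices of $U^{-1}=(S\otimes\id)U$ lie in $R_0$. By lemma \ref{slices}, $U_\omega$ is invertible for every character $\omega$ of $R_0$, and so $U_\omega\in\Gamma$. The numbers $p(U_\omega)$ are bounded. By proposition \ref{spectrum}, $U_\omega=u_{h(\omega)}$ for a continuous map $h$ from the spectrum of $R_0$ to $\G$.

II. \emph{A first approximation.} Choose a relatively compact Stein open set $O\subset\G$ which contains the range of $h$. The algebra $\K$ separates points and gives local coordinates everywhere. So some tuple $\phi\in\K^k$ is an injective immersion on a neighbourhood of $\overline O$. The locally closed Stein submanifold $\phi(O)\subset\C^k$ is the range of a holomorphic retraction $\kappa$, defined on an open neighbourhood of it (the Docquier--Grauert theorem \cite[\S3.3]{forst}).

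The joint spectrum of $r=\chi_U(\phi)\in R_0^k$ lies in $\phi(O)$. The holomorphic functional calculus \cite[Chapter~III]{gamelin} therefore defines a homomorphism
$$\chi_1:\Hol(\G)\to R_0,\qquad \chi_1(F)=(F\circ\phi^{-1}\circ\kappa)(r),$$
with $\omega(\chi_1(F))=F(h(\omega))$ for all $\omega$. By lemma \ref{slices}, the corepresentation $V=UW_{\chi_1}^{-1}$ has its slices in $R_0$, and $V_\omega=1$ for all $\omega$.

III. \emph{The correction.} The entries $a_i$ of $\chi_V(f)$ are thus quasinilpotent. Given $\eta>0$, the semigroup $\Sigma$ generated by $1$ and the elements $a_i/\eta$ is bounded. Put $|y|=\sup_{s\in\Sigma}\|sy\|$ and $\|a\|'=\sup_{|y|\le1}|ay|$. Then $\|\cdot\|'$ is an equivalent algebra norm on $R_0$, with $\|\cdot\|'\le\|\cdot\|$ and $\|a_i\|'\le\eta$. This change of norm does not increase $\|\chi_V\|_p$.

For small $\eta$ lemma \ref{local} applies. It shows that $\chi_V$ is the restriction of a homomorphism $\chi_2:\Hol(\G)\to R_0$ of the form $F\mapsto(F\circ\exp)(z)$. The slice map of a product $VY$ depends on $V$ only through $\chi_V$. Hence $VW_{\chi_2}^{-1}$ has the same slice map as $1$, and it equals $1$ by lemma \ref{trivial}. Thus $U=W_{\chi_2}W_{\chi_1}=W_{\chi_2*\chi_1}$.

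IV. \emph{Density and uniqueness.} Let $Q\subset\G$ be compact, and let $\chi:\Hol(\G)\to C(Q)$ be the restriction map. Applying the above to $W_\chi$, we get a homomorphism $\chi'$ which agrees with $\chi$ on $\K$ and takes values in the closure of $\chi(\K)$. For $x\in Q$, the character $F\mapsto\chi'(F)(x)$ is evaluation at a point of $\G$, because the components of $\G$ are Stein. This point is $x$, because $\K$ separates points. So $\chi'=\chi$, and $\K$ is dense in $\Hol(\G)$. Since $W_\chi$ determines $\chi|_\K$, we also get the uniqueness in (D2).
\end{proof}

\begin{rem}
If $\G$ is compactly generated, then $B$ is a nuclear Fr\'echet algebra and $\K$ is the algebra of functions of exponential type \cite{akb-hol}. In this case the theorem says that the Arens--Michael envelope of $\K$ is $\Hol(\G)$, that is, $\Hol(\G)$ is holomorphically reflexive. Aristov \cite{aristov} proved this for linear groups with finitely many components, and conjectured that in general reflexivity is governed by representations in Banach algebras. The theorem proves the sufficiency of this condition.
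\end{rem}

\section{Duality theorems}

\begin{definition}
A locally compact group is \emph{Banach-linear} if its representations separate points and at least one of them has compact kernel.
\end{definition}

\begin{ex}
Every Lie group with a faithful finite-dimensional representation is Banach-linear. So is every SIN-group $G$. Indeed, $G$ has an open normal subgroup $M=\R^n\times K$ with $K$ compact \cite{GM}. A norm continuous unitary representation $\pi$ of $M$ induces a representation $T$ of $G$ with $\|T(g)-1\|=\sup_s\|\pi(s^{-1}gs)-1\|$ for $g\in M$. It is norm continuous because $G$ has small invariant neighbourhoods, as observed in \cite{kuz}. These representations separate points. If $\pi$ is faithful on $\R^n$ and trivial on $K$, then the kernel of $T$ is contained in $K$.
\end{ex}

We recall the universal complexification $G\to\G$ of a real Lie group \cite[III, \S6.10]{bourbaki}. Continuous homomorphisms from $G$ to complex Banach--Lie groups factor uniquely through holomorphic homomorphisms on $\G$. The identity component $H$ of $\G$ is the universal complexification of the identity component of $G$, and $\G=GH$. There is an antiholomorphic involution $\sigma$ of $\G$ which fixes the image of $G$. A holomorphic function on $\G$ is determined by its values on $G$. The universal property gives $B(G)=B(\G)$.

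\begin{nots}
Let $G$ be Banach-linear, and let $\Nn$ be the set of compact kernels of its representations. This set is closed under finite intersections, its intersection is trivial, and every representation factors through some $G/N$, $N\in\Nn$. Hence
$$G=\varprojlim G/N,\qquad B(G)=\varprojlim B(G/N),\qquad \K(G)=\bigcup\K(G/N).$$
Each $G/N$ has a faithful representation $\pi$. So it has no small subgroups, and it is a Lie group by the Gleason--Yamabe theorem \cite{MZ}. Let $\G_N$ be its universal complexification, and put $\G=\varprojlim\G_N$.

The differential of $\pi\oplus\overline\pi$ is injective on the complexified Lie algebra of $G/N$. Therefore $\G_N$ satisfies \eqref{immersion}, and $G/N$ is topologically isomorphic to an open subgroup of the fixed point group $\G_N^\sigma$.

The algebras $\Hol(\G_N)$, with the involution $F^*(x)=\overline{F(\sigma x)}$, form an increasing family of Hopf *-algebras. We define $A(G)$ as the completion of their union with respect to all submultiplicative seminorms which are continuous on each $\Hol(\G_N)$. A homomorphism from $A(G)$ to an AM-algebra is the same as a compatible family of homomorphisms on the $\Hol(\G_N)$. In particular the structure maps extend, and $A(G)$ is a Hopf *-algebra. If $G$ has a faithful representation, then simply $A(G)=\Hol(\G)$.
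\end{nots}

For compact $Q\subset\G$, the seminorm $\sup_Q|F|$ is continuous on $A(G)$. So the elements of $A(G)\otimes R$ define continuous functions $G\to R$.

\begin{lm}\label{functions}
For every Banach algebra $R$, the map $A(G)\otimes R\to C(G,R)$ is injective.
\end{lm}
\begin{proof}
Fix $N\in\Nn$. We first show that every compact set $Q\subset\G_N$ is contained in the image of a compact set $\widetilde Q\subset\G$. Choose one-parameter subgroups of $G/N$ tangent to a basis of its Lie algebra. They lift to $G$ \cite[\S4.15]{MZ}, and the lifts extend to continuous homomorphisms $\xi_i:\C\to\G$. The compact set $\{\xi_1(z_1)\cdots\xi_n(z_n):|z_i|\le1\}$ projects onto a neighbourhood of $e$ in $\G_N$. It follows that $\G\to\G_N$ is onto, and finitely many translates of this set give $\widetilde Q$.

By theorem \ref{complex}, $\K(G)$ is dense in $A(G)$. For $F\in\K(G)$ put $E_NF=\int_NF(\,\cdot\,k)\,dk$. If $F$ is a coefficient of $\pi$, then $E_NF$ is a coefficient of $\pi(\cdot)\int_N\pi(k)\,dk$, which is a representation of $G/N$ in a corner of the original algebra. Thus $E_NF\in\K(G/N)$, and $\sup_Q|E_NF|\le\sup_{\widetilde QN}|F|$. Hence $E_N$ extends to a continuous map $A(G)\to\Hol(\G_N)$.

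Fix $N_0\in\Nn$. If $q$ is one of the seminorms defining $A(G)$, then so is $F\mapsto\sup_{k\in N_0}q(F(\,\cdot\,k))$. So the maps $E_N$, $N\subset N_0$, are equicontinuous as operators on $A(G)$. They converge to the identity on $\K(G)$, and therefore $(E_N\otimes\id)Y\to Y$ for all $Y\in A(G)\otimes R$. If $Y$ vanishes on $G$, then $(E_N\otimes\id)Y\in\Hol(\G_N,R)$ vanishes on $G/N$, and so it is zero. Thus $Y=0$.
\end{proof}

Let $G^+$ denote the group of unitary group-like elements of $B(G)$, with the topology induced from $B(G)$.

\begin{tm}\label{main}
Let $G$ be a Banach-linear group.
\begin{enumerate}
\item The Hopf *-algebras $A(G)$ and $B(G)$ are dual to each other.
\item If $G$ is Abelian, then $B(G)\simeq A(\widehat G)$, naturally in $G$. This isomorphism sends $u_g$ to the character $g$ of $\widehat G$.
\item The map $g\mapsto u_g$ is a topological embedding $G\to G^+$. It is onto if, for each $N\in\Nn$, the $\sigma$-fixed points of the identity component of\/ $\G_N$ form a connected set. This holds for all SIN-groups.
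\item If $G_1$ is also Banach-linear, then the morphisms $A(G)\to A(G_1)$ correspond bijectively to the continuous homomorphisms $G_1\to G^+$.
\end{enumerate}
Conversely, let $R$ be an AM-algebra. Every subgroup of $R^\times$ which is locally compact in the induced topology is Banach-linear.
\end{tm}
\begin{proof}
(1) Let $W_N\in\Hol(\G_N)\otimes B(G/N)$ be the element from theorem \ref{complex}. It is unitary, since the holomorphic functions $u_{\sigma x}^*$ and $u_x^{-1}$ agree on $G/N$. The images of the $W_N$ in $A(G)\otimes B(G/N)$ are compatible. They define a unitary $W\in A(G)\otimes B(G)$ which satisfies the two identities of definition \ref{def-dual}.

A corepresentation of $B(G)$ in $R$ is a compatible family of corepresentations of the algebras $B(G/N)$. By theorem \ref{complex} this is the same as a compatible family of homomorphisms $\Hol(\G_N)\to R$, which gives (D2).

A corepresentation $U$ of $A(G)$ in a Banach algebra $R$ defines a representation $g\mapsto U(g)$ of $G$, and so a homomorphism $\theta:B(G)\to R$. By lemma \ref{functions}, $U=(\id\otimes\theta)W$. The values $\theta(u_g)=U(g)$ determine $\theta$, so we have (D1).

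(2) We claim that restriction to characters identifies the homomorphisms from $A(G)$ to a Banach algebra $R$ with the representations of $\widehat G$ in $R$. If $G$ is a Lie group, then $G=\R^a\times\T^b\times D$ with $D$ discrete, and
$$A(G)=\Hol(\C)^{\otimes a}\otimes\Hol(\C^\times)^{\otimes b}\otimes\C^D .$$
Homomorphisms of $\Hol(\C)$ and of $\Hol(\C^\times)$ correspond to elements and to invertible elements of $R$, that is, to representations of $\R$ and of $\Z$. Homomorphisms of $\C^D$ correspond to finite families of orthogonal idempotents $p_d$ with sum $1$. These in turn correspond to representations of the compact group $\widehat D$. Indeed, the Fourier coefficients of such a representation are orthogonal idempotents which tend to zero in norm, so almost all of them vanish. Taking commuting tuples, we get the claim for Lie groups.

In general, $\widehat G$ is the directed union of its open subgroups $\widehat{G/N}$, and the claim follows by passing to compatible families. So $A(G)$ has the universal property of $B(\widehat G)$. The resulting isomorphism sends the unitary group-like elements $u_\gamma$ to the unitary group-like elements $\gamma$. By density it is a natural isomorphism of Hopf *-algebras. It remains to exchange $G$ and $\widehat G$.

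(3) By proposition \ref{spectrum}, the group of group-like elements of $B(G)$ is topologically isomorphic to $\G$. Since $u_x^*=u_{\sigma x}^{-1}$, we get $G^+=\varprojlim\G_N^\sigma$. This group contains $G=\varprojlim G/N$ as a topological subgroup.

If $H_N$ is the identity component of $\G_N$, then $\G_N^\sigma=(G/N)H_N^\sigma$. This equals $G/N$ when $H_N^\sigma$ is connected. If $G$ is a SIN-group, then so is $G/N$, and its identity component is $\R^n\times K$ with $K$ compact and connected \cite{GM}. In this case $H_N=\C^n\times K_\C$ and $H_N^\sigma=\R^n\times K$.

(4) By theorem \ref{functor}, morphisms $A(G)\to A(G_1)$ correspond to morphisms $B(G_1)\to B(G)$. By the definition of $B(G_1)$, the latter are the continuous homomorphisms $G_1\to G^+$.

Finally, let $G\subset R^\times$ be locally compact. The continuous submultiplicative seminorms on $R$ give representations which separate the points of $G$. For one of them, $\pi$, some set $\{g:\|\pi(g)-1\|<\delta\}$ is contained in a compact neighbourhood of $e$. Then $\ker\pi$ is compact.
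\end{proof}

\begin{rem}\label{marking}
The equality $G^+=G$ holds also for $SL_n(\R)$ and for the real Heisenberg group, but not always: $PSL_2(\R)^+=PGL_2(\R)$. A full embedding of all Banach-linear groups is obtained by marking. An object is then a reflexive algebra $A$ together with a subgroup of unitary group-like elements of $A$ and another such subgroup of $\widehat A$. A morphism and its dual must respect the marks, and the duality exchanges the two marks. We mark $G\subset B(G)$ and all unitary group-like elements of $A(G)$. By theorem \ref{main}(3),(4) the embedding is now full, and it still extends Pontryagin duality.
\end{rem}

\begin{rem}
Let $G$ be a SIN-group. The continuous $C^*$-seminorms on $B(G)$ are the norms of norm continuous unitary representations. Those on $A(G)$ are the suprema over compact subsets of $G^+=G$. So the $C^*$-envelopes of $A(G)$ and $B(G)$ are the algebras $C(G)$ and $\widehat C(G)$ of \cite{kuz}.
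\end{rem}

\section{The obstruction in the general case}

We now allow an arbitrary tensor product. Let $\mathcal C$ be a symmetric monoidal category with unit object $\C$. Its objects are Hausdorff locally convex spaces, possibly with extra structure, and its morphisms are some of the continuous linear maps. We only assume that its tensor product $\boxtimes$ comes with natural, separately continuous bilinear maps $X\times Y\to X\boxtimes Y$, compatible with the unit object. The projective, injective, inductive and stereotype tensor products are all of this kind.

\begin{definition}\label{def-ext}
Let $\mathfrak G$ be a full subcategory of locally compact groups which contains the second countable Abelian groups. A \emph{strict extension of Pontryagin duality} to $\mathfrak G$ consists of a contravariant functor $A$ and a covariant functor $B$ from $\mathfrak G$ to Hopf algebras in $\mathcal C$, with the following properties.
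\begin{itemize}
\item[(S1)] $A(G)$ is an algebra of functions on $G$ which separates points. The evaluations $\e_g$ are morphisms of algebras in $\mathcal C$, and $(\e_g\boxtimes\e_h)\Delta=\e_{gh}$. Group homomorphisms act by composition.
\item[(S2)] There is a natural continuous injective homomorphism $g\mapsto u_g$ from $G$ to the group-like elements of $B(G)$.
\item[(S3)] If $L$ is Abelian and second countable, then the $u_x$ span a dense subspace of $B(L)$. There is an isomorphism of locally convex spaces $B(L)\to A(\widehat L)$ which sends $u_x$ to the character $x$ of $\widehat L$.
\end{itemize}
\end{definition}

In a duality theory one has $B(G)=\widehat{A(G)}$. Then (S1) and (S2) say that $A(G)$ is a function algebra whose dual is a group algebra, and (S3) is the compatibility with Pontryagin duality. These axioms hold in \cite{kuz} and in theorem \ref{main}. We do not assume that the duality is involutive, nor that it is defined on any other objects.

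The next proposition says, informally, that a Fresnel integral cannot be extended to the chirp which cancels its phase. The identities in its proof are those of Weil's characters of second degree \cite{weil}.

\begin{prop}\label{chirp}
Let $L$ be an infinite second countable Abelian group, $M=L\times\widehat L$, and $\omega(x,\gamma)=\gamma(x)$. In a strict extension of Pontryagin duality, the following two conditions cannot hold together:
\begin{enumerate}
\item $\omega\in A(M)$;
\item some continuous functional on $B(M)$ takes $u_m$ to $\omega(m)$ for all $m\in M$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that both hold, and write $M$ additively. The symmetric bicharacter
$$\langle m,k\rangle=\frac{\omega(m+k)}{\omega(m)\omega(k)}$$
identifies $M$ with $\widehat M$, and $\langle k,k\rangle=\omega(k)^2$. Put $e_m=\langle m,\cdot\,\rangle$. By (S2) and (S3), the $e_m$ depend continuously on $m$ and span a dense subspace of $A(M)$. Condition (2) gives a continuous functional $P$ on $A(M)$ with $P(e_m)=\omega(m)$.

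The translations $\tau_k=(\id\boxtimes\e_k)\Delta$ and the multiplications by elements of $A(M)$ are continuous. We have
$$P(\tau_kF)=\overline{\omega(k)}\,P(e_kF),\qquad F\in A(M),$$
because for $F=e_m$ both sides equal $\langle m,k\rangle\omega(m)$. Take $F=\omega e_{m-k}$. Since $\tau_k\omega=\omega(k)e_k\omega$, we have $\tau_kF=\overline{\omega(k)}\langle m,k\rangle\,\omega e_m$. Hence
$$\langle m,k\rangle\,P(\omega e_m)=P(\omega e_m)\qquad\text{for all }k,m\in M .$$
So $P(\omega e_m)=0$ for $m\ne0$. As $L$ is infinite, $M$ is not discrete, and by continuity the same is true for $m=0$. By density, $P(\omega F)=0$ for all $F\in A(M)$.

But $\overline\omega\in A(M)$, since it is the composition of $\omega$ with the automorphism $(x,\gamma)\mapsto(-x,\gamma)$. Thus $0=P(\omega\overline\omega)=P(e_0)=1$, a contradiction.
\end{proof}

Let $Z$ be a closed subgroup of $\T$ which contains the values of $\omega$. The \emph{Heisenberg group} $\operatorname{Heis}(L,Z)$ is the space $L\times\widehat L\times Z$ with the product
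$$(x,\gamma,c)(x',\gamma',c')=(x+x',\ \gamma\gamma',\ cc'\gamma'(x)).$$

\begin{tm}\label{obstruction}
There is no strict extension of Pontryagin duality to the category of all locally compact groups. More precisely, for any strict extension:
\begin{enumerate}
\item $\mathfrak G$ does not contain $G=\operatorname{Heis}(L,\{\pm1\})$, where $L=\bigoplus_{\mathbb N}\Z/2$;
\item $\mathfrak G$ does not contain the Lie group $G=\operatorname{Heis}(\R,\T)$, provided that the algebras $A(G)$ and $B(G)$ are quasi-complete and translations act on $A(G)$ with continuous orbits.
\end{enumerate}
\end{tm}
\begin{proof}
Suppose that $G=\operatorname{Heis}(L,Z)$ belongs to $\mathfrak G$, and identify $Z$ with the centre of $G$. Consider the homomorphisms $a,b:M\to G$ given by $a(x,\gamma)=(x,1,1)$ and $b(x,\gamma)=(0,\gamma,1)$. Their pointwise inverses are homomorphisms too, and
$$a(m)\,b(m)\,a(m)^{-1}b(m)^{-1}=\omega(m)\in Z .$$
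Strictness allows us to form the convolution $\m(\phi\boxtimes\psi)\Delta$ of any two morphisms $\phi,\psi$ of $\mathcal C$ between Hopf algebras. We convolve the four morphisms induced by $a,b,a^{-1},b^{-1}$. By (S1) and (S2) this gives continuous linear maps
\begin{equation}\label{commutator}
A(G)\to A(M),\quad F\mapsto F\circ\omega;\qquad\quad B(M)\to B(G),\quad u_m\mapsto u_{\omega(m)} .
\end{equation}

(1) The algebra $A(G)$ contains the constants and separates points. So it contains a function $F$ with $F(c)=c$ for $c=\pm1$. Distinct group-like elements are linearly independent, so there is also $\Psi\in B(G)^\star$ with $\Psi(u_c)=c$ for $c=\pm1$. By \eqref{commutator}, both conditions of proposition \ref{chirp} hold, which is impossible.

(2) Take a function in $A(G)$ which is not constant on $Z=\T$. Averaging its central translates against a character of $\T$, we get $F\in A(G)$ with $F(c)=c^j$ on $\T$, for some $j\ne0$. Similarly, $c\mapsto u_c$ is not constant, so $v=\int_\T c^{-l}u_c\,dc$ is nonzero for some $l\ne0$. We have $u_cv=c^lv$. If $\Psi_0\in B(G)^\star$ and $\Psi_0(v)=1$, then $\Psi=\Psi_0(\,\cdot\,v)$ satisfies $\Psi(u_c)=c^l$.

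By \eqref{commutator}, conditions (1) and (2) of proposition \ref{chirp} hold with $\omega$ replaced by $\omega^j$ and $\omega^l$ respectively. The automorphisms $(x,\gamma)\mapsto(x/j,\gamma)$ and $(x,\gamma)\mapsto(x/l,\gamma)$ of $M=\R\times\widehat\R$ remove these exponents, and we arrive at the same contradiction.
\end{proof}

The proof uses neither the antipode nor the compatibility between $\m$ and $\Delta$. It is enough that the multiplication and the comultiplication refer to the same tensor product. So the failure of this property in the theory of Kac algebras cannot be repaired by any choice of function algebras or of topologies.

\end{document}
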